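\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\geom}{{\rm geom}}
\newcommand{\arith}{{\rm arith}}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}

\begin{document}

\title{Profinite iterated monodromy groups\\ with wild ramification\\ and the failure of Hilbert irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
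We show that Hilbert's irreducibility theorem, and with it the analogue of Serre's open image theorem, fails for iterated monodromy groups over every global function field. For every $D$ there is a rational function whose arboreal Galois image has infinite index in the generic one at every point of degree at most~$D$.

The cause is wild ramification, which we analyze in detail for quadratic morphisms in characteristic two. We determine the geometric iterated monodromy group of every such morphism, postcritically finite or not, and compare it with the arithmetic one. The group depends on the multiplier of the postcritical cycle, and it can be the whole automorphism group of the tree even when the postcritical orbit is finite. We also find the threshold at which Hilbert irreducibility fails for these morphisms.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

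Let $f$ be a separable rational function of degree at least two over a field~$k$, with postcritical orbit $P\subset\BP^1(\bar k)$. The iterated preimages of the generic point $t$ form a regular rooted tree~$T$. The absolute Galois groups of $k(t)$ and $\bar k(t)$ act on it through the \emph{arithmetic} and \emph{geometric iterated monodromy groups} $G^\arith\supset G^\geom$. For $\alpha\in\BP^1(\bar k)\smallsetminus P$, the absolute Galois group of $k(\alpha)$ acts on the iterated preimages of $\alpha$ through a closed subgroup $G_\alpha\subset G^\arith$, well defined up to conjugacy.

There are two basic problems. The first is to determine $G^\geom$ and $G^\arith$. The second is to decide, for a global field~$k$, when $G_\alpha$ is open in $G^\arith$. By analogy with Serre's open image theorem one expects this unless $\alpha$ is special, for instance periodic; see \cite{Jo}, \cite{BDGHT}, \cite{FA}. The weakest form of this expectation asks for a single rational point with open image, that is, for Hilbert irreducibility up to finite index for the whole tower.

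Pink \cite{Pi1}, \cite{Pi2} solved the first problem for quadratic polynomials and for quadratic morphisms with infinite postcritical orbit, in characteristic different from~$2$. We take up the excluded characteristic. The inertia groups found there lead to a negative answer to the second problem in every positive characteristic:

\begin{itemize}
\item For every global function field $K$ and every $D\ge1$ there is a separable $f\in K(x)$ with infinite postcritical orbit such that $[G^\arith:G_\alpha]=\infty$ for \emph{all} $\alpha\notin P$ of degree at most $D$ over~$K$: see Theorem \ref{Fail}.
\end{itemize}

Now let $f$ be separable and quadratic in characteristic~$2$. It has a single critical point~$p_0$. If the orbit of $p_0$ is finite, let $\ell$ be the length and $\mu$ the multiplier of the cycle that it reaches, and let $s$ be the number of points of $P$ outside this cycle. We prove:

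\begin{itemize}
\item If $P$ is infinite, or if $P$ is finite and $\mu$ is transcendental over~$\BF_2$, then $G^\geom=G^\arith=\Aut(T)$: see Theorem \ref{Full}.

\item If $p_0$ is periodic, then $G^\geom$ is conjugate to an explicit group depending only on~$\ell$, of Hausdorff dimension $1-1/(2^\ell-1)$. The constant field of the tower is a torsion field of the Carlitz module. See Theorems \ref{Hausdorff}, \ref{ConjPer} and \ref{Arith}.

\item Otherwise let $\chi\in\BF_2[z]$ be the minimal polynomial of~$\mu$. Then $\Phi(z):=z^s\chi(z^\ell)$ is a complete invariant of the conjugacy class of $G^\geom$. Apart from one morphism with pro-dihedral monodromy, $G^\geom$ is given by explicit relations, has Hausdorff dimension $1-2\cdot2^{-\deg\Phi}$ for $s\ge2$ and $1-3\cdot2^{-\deg\Phi}$ for $s=1$, and has index at most $2$ in $G^\arith$. See Theorems \ref{Hausdorff}, \ref{ConjPre} and \ref{Arith}.

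\item Let $f$ and $p_0$ be defined over a global field~$K$. If $P$ is finite, $\mu$ is transcendental and $[K:\BF_2(\mu)]<2\ell$, then no $\alpha\in\BP^1(K)$ has open image. In all other cases $G_\alpha=G^\arith$ for infinitely many $\alpha\in\BP^1(K)$, provided that $\mu$, if transcendental, is not a square in~$K$. See Theorems \ref{FailQuad} and \ref{Hilbert}.
\end{itemize}

The simplest instance is $f(x)=1/(1+\mu x+\mu x^2)$ over $\BF_2(\mu)$. Here $G^\geom=\Aut(T)$, but every rational specialization has infinite index. Over $\BF_4(\mu)$ the same morphism has surjective specializations, and these are ramified at only finitely many places.

All our counterexamples use wild ramification. They do not affect the conjectures for number fields or for tamely ramified morphisms, about which we prove nothing.

\medskip
The method rests on one observation. A tame quadratic character of a local inertia group is determined by the branch point, whereas an Artin--Schreier character with a simple pole is determined by a \emph{tangent vector} at that point. Each turn around a postcritical cycle multiplies this vector by~$\mu$. The characters of $G^\geom$ therefore contain a module over $\BF_p[\mu]$, and this module can be too large to survive specialization.

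\medskip
The closest earlier work is the following. Dittmann--Kadets \cite{DK} disproved Odoni's conjecture over specially constructed Hilbertian fields of characteristic zero; see also \cite{BGJT} and Gotshall \cite{Got} for specializations of infinite index over Hilbertian fields. We know of no earlier example over a global field. Positive results for postcritically finite maps over number fields are in \cite{BGJT}. Juul \cite{Ju} treats generic rational functions in all characteristics, and Tedeschi \cite{Te} treats additive polynomials. The use of signs, and the plan of comparing the actions on the two half trees, come from Stoll \cite{St} and Pink \cite{Pi1}, \cite{Pi2}. Our Hausdorff dimensions agree with values found for tame polynomials in \cite{Pi1}. Other borrowed ideas are credited where they are used.


\section{Wild case}

Subsection \ref{SecAS} holds in any positive characteristic. Subsections \ref{SecOrbits} through \ref{SecArith} determine the monodromy of quadratic morphisms in characteristic two, and the last two subsections deal with specialization. The proof of Theorem \ref{Fail} needs only Subsection \ref{SecAS}.

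For the binary tree we keep the notation of \cite{Pi2}. Thus $W=\Aut(T)=(W\times W)\rtimes\langle\sigma\rangle$, and $G_n$ denotes the image of a subgroup $G\subset W$ in the automorphism group $W_n$ of the first $n$ levels. We write the sign on level $n$ additively, as $\sgn_n\colon W\to\BF_2$. Then $\sgn_{n+1}((g_0,g_1)\sigma^\epsilon)=\sgn_n(g_0)+\sgn_n(g_1)$ for $n\ge1$. We have $G_n=W_n$ if and only if $\sgn_1,\ldots,\sgn_n$ are linearly independent on~$G$; see \cite[\S1.5]{Pi1}.


\subsection{Artin--Schreier characters}
\label{SecAS}

Let $k$ be a field of characteristic $p>0$ with algebraic closure~$\bar k$, and let $f\in k(x)$ be separable of degree $\ge2$. Let $L_n$ be the splitting field of $f^n(x)=t$ over $k(t)$, and $L:=\bigcup_nL_n$.

Put $\wp(Y):=Y^p-Y$. An element $u$ of a field $F$ of characteristic $p$ defines a character $[u]\colon\gamma\mapsto\gamma Y-Y\in\BF_p$ of its absolute Galois group, where $\wp(Y)=u$. This character is additive in $u$ and vanishes precisely for $u\in\wp(F)$. It is ramified at any discrete valuation where $u$ has a pole of order prime to~$p$, and unramified where $u$ is integral.

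We call $u\in k(t)$ \emph{admissible (of level~$n$)} if $[u]$ factors through $\Gal(L_n/k(t))$. Then $[u]$ is a character of $G^\arith$. If $u$ is regular at $\alpha\notin P$, its restriction to the decomposition group $G_\alpha$ is $[u(\alpha)]$.

If $u=a/z+O(1)$ in a local parameter $z$ at a point~$q$, the tangent vector $\pol(u):=a\,\partial/\partial z$ at $q$ is independent of~$z$. We call it the \emph{polar part}. For a separable rational function $g$ we write $Dg$ for the tangent map and $(g_*u)(t):=\sum_{g(x)=t}u(x)$ for the trace.

\begin{Lem}\label{Trace}
\begin{enumerate}
\item[(a)] If $u$ is admissible of level~$n$, then $f_*u$ is admissible of level $n+1$.
\item[(b)] Suppose that $u$ has a simple pole at $q$ and no other pole, and that $g$ is unramified at~$q$. Then $g_*u$ has a simple pole at $g(q)$ and no other pole, and $\pol(g_*u)=Dg(\pol(u))$.
\end{enumerate}
\end{Lem}

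\begin{proof}
For each root $x$ of $f(x)=t$, the equation $\wp(Y_x)=u(x)$ has a solution in the field generated by $f^{-n}(x)$, hence in $L_{n+1}$. The sum of the $Y_x$ solves $\wp(Y)=f_*u$, proving (a). For (b), the trace preserves regularity. Near $g(q)$ it is the sum of a regular function and the composite of $u$ with the local inverse of~$g$.
\end{proof}

\begin{Lem}\label{Index}
Let $M$ be an additive group of admissible functions, all regular at $\alpha\notin P$, such that each non-zero element has a simple pole. If $u(\alpha)\in\wp(k(\alpha))$ for infinitely many $u\in M$, then $[G^\arith:G_\alpha]=\infty$.
\end{Lem}

\begin{proof}
The map $u\mapsto[u]$ is injective on~$M$. Thus infinitely many characters $G^\arith\to\BF_p$ vanish on $G_\alpha$, which is impossible for a subgroup of finite index.
\end{proof}


\subsection{Postcritical orbits in characteristic two}
\label{SecOrbits}

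Let now $p=2$ and $\deg f=2$. The covering involution $\iota$ of $f$ has a unique fixed point~$p_0$, which is the only critical point. We assume that $p_0$ is $k$-rational. This holds after a purely inseparable extension, which changes neither $G^\geom$ nor $G^\arith$. Choose a coordinate $y$ on $\BP^1_k$ with pole $p_0$ and $y\circ\iota=y+1$. Then
\begin{equation}\label{Normal}
y^2+y\ =\ h\circ f
\end{equation}
for a function $h$ of degree one with pole $f(p_0)$. For $n\ge1$ put $p_n:=f^n(p_0)$ and $h_n:=f_*^{n-1}h$.

\begin{Prop}\label{Cases}
Exactly one of the following holds:
\begin{enumerate}
\item[(a)] The points $p_0,p_1,\ldots$ are all distinct.
\item[(b)] The point $p_0$ is periodic, of period~$\ell$. Then $P\cap\iota P=\{p_0\}$.
\item[(c)] The points $p_0,\ldots,p_r$ are distinct and $p_{r+1}=p_{s+1}$, where $r>s\ge1$. Then $\iota p_s=p_r$ and $P\cap\iota P=\{p_s,p_r\}$. The cycle has length $\ell:=r-s$ and multiplier $\mu\ne0$.
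\end{enumerate}
\end{Prop}

\begin{proof}
The only preimage of $p_1$ is~$p_0$, so $p_1$ is periodic only if $p_0$ is. This gives the three cases. The rest follows because $f(q)=f(q')$ if and only if $q'\in\{q,\iota q\}$.
\end{proof}

The functions $h_n$ play the role of Berlekamp's discriminants \cite{Be}:

\begin{Prop}\label{Signs}
The function $h_n$ is admissible of level~$n$, and $[h_n]=\sgn_n$. In the cases (a) and (c) it has degree one and pole~$p_n$, with polar part $\xi_n:=Df^{n-1}(\pol(h))$. In the case (c) we have $\xi_{n+\ell}=\mu\xi_n$ for $n>s$, and $h_{n+\ell}=\mu h_n$ for $n>s+1$.
\end{Prop}

\begin{proof}
Mark one child of each vertex of level $n-1$. By (\ref{Normal}), the sum of the values of $y$ at the marked vertices solves $\wp(Y)=h_n(t)$. An automorphism adds to this sum the number of marked vertices that it sends to unmarked ones. Modulo $2$ this number is its sign on level~$n$.

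The statements on poles follow from Lemma \ref{Trace} (b). They show that $h_{s+1+\ell}-\mu h_{s+1}$ is constant. The last formula follows because $f_*$ is $k$-linear and kills constants.
\end{proof}

Over $\bar k$, a sum of functions $h_n$ defines the trivial character if and only if it has no pole. So in the cases (a) and (c), the $\BF_2$-linear relations between the $\sgn_n$ on $G^\geom$ are exactly those between the $\xi_n$ in the direct sum of all tangent spaces. We deduce:

\begin{Thm}\label{Full}
In the case (a), and in the case (c) with $\mu$ transcendental over~$\BF_2$, we have $G^\geom=G^\arith=W$.
\end{Thm}

We refer to the case (b) as the \emph{periodic case}, and to the case (c) with $\mu$ algebraic as the \emph{algebraic case}. In the latter let $\chi$ be the minimal polynomial of $\mu$ over~$\BF_2$, and put
$$\Phi(z)\ :=\ z^s\chi(z^\ell)\ =\ \sum_{i=s}^Nc_iz^i,\qquad N:=s+\ell\deg\chi,\qquad \psi\ :=\ \sum_{i>s}c_i\sgn_i.$$
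Then $c_s=c_N=1$, the vectors $\xi_1,\ldots,\xi_N$ are independent, and $\sum c_i\xi_{i+1}=0$. In particular $G_N^\geom=W_N$. Moreover
\begin{equation}\label{Swap}
D\iota(\xi_s)\ =\ \sum_{i>s}c_i\xi_i,
\end{equation}
because both sides are tangent vectors at $p_r$ which $Df$ sends to $\xi_{s+1}$.

\begin{Lem}\label{Small}
If $s=\ell=1$, then $f$ is conjugate over $k$ to $1/(1+\mu(x^2+x))$. The algebraic case with $(s,N)=(2,3)$ does not occur.
\end{Lem}

\begin{proof}
In both situations $\ell=1$. Use the coordinate~$y$, translated so that $p_s=0$ and $p_r=1$. Then $f(x)=m(x^2+x)$ for a M\"obius transformation with $m(0)=1$ and $m'(0)=\mu$. If $s=1$, then also $m(\infty)=0$, which gives the first claim.

If $(s,N)=(2,3)$, then $\mu=1$ and $m(u)=1+u/(1+bu)$, with $b\ne0$ because $p_1\ne\infty$. Thus $p_1=1+1/b$ and $p_1^2+p_1=(1+b)/b^2$. The condition $f(p_1)=0$ now reads $(1+b)^2=b^2$, which is impossible.
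\end{proof}


\subsection{Inertia groups}

Until the end of Subsection \ref{SecConj} we assume that $k=\bar k$ and write $G:=G^\geom$. A tangent vector $\xi$ at $q$ is the polar part of a function $u_\xi$ with at most a simple pole at $q$ and no other pole. This function is unique up to a constant, so we may identify $\xi$ with the character $[u_\xi]$. In the same way, a character of the local field at $q$ which is defined by a simple pole is determined by its polar part.

Let $X_q^n$ be the group of all $\xi$ at $q$ for which $u_\xi$ is admissible of level~$n$, and put $X_q:=\bigcup_nX_q^n$.

\begin{Prop}\label{Inertia}
For all $n\ge0$ we have:
\begin{enumerate}
\item[(a)] $X_{f(q)}^{n+1}=Df(X_q^n)+Df(X_{\iota q}^n)$ for all $q\ne p_0$.
\item[(b)] $X_{p_1}^{n+1}=\bigl\{\eta\pol(h)\bigm|\eta\in k,\ (\eta+\sqrt\eta)\pol(y)\in X_{p_0}^n\bigr\}$.
\item[(c)] The completion of $L_n$ at any place above $q$ is the elementary abelian extension with character group~$X_q^n$.
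\item[(d)] $\Hom(G_n,\BF_2)=\bigoplus_qX_q^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Assertion (c) is trivial for $n=0$. Assume it for~$n$. The field $L_{n+1}$ is the compositum of two copies of~$L_n$, built on the roots $t_0$ and $t_1=\iota t_0$ of $f(x)=t$.

If $q\ne p_0$, then $f$ identifies the local fields at $q$ and at $\iota q$ with that at $f(q)$. So the completion of $L_{n+1}$ above $f(q)$ is elementary abelian, and its character group is the right hand side of (a). That group therefore contains $X_{f(q)}^{n+1}$. The reverse inclusion is Lemma \ref{Trace}.

At $p_0$ the map $D\iota$ is the identity, so the two copies of $L_n$ have the same completion there. By (\ref{Normal}) we have
\begin{equation}\label{Pull}
\eta\,h(t)\ \equiv\ (\eta+\sqrt\eta)\,y(t_0)\quad\bmod\ \wp(k(t_0)).
\end{equation}
The map $\eta\mapsto\eta+\sqrt\eta$ is surjective, and $\eta=1$ defines the extension $k(t_0)/k(t)$. Hence the characters on the right hand side of (b) are admissible of level $n+1$, and together they cut out the whole completion of $L_{n+1}$ above~$p_1$. This proves (a) and (b), and (c) for $n+1$.

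By (c), any character $G_n\to\BF_2$ agrees on all inertia groups with an element of $\bigoplus_qX_q^n$. As $\BP^1_k$ has no connected unramified double cover, (d) follows.
\end{proof}

For the same reason, the Galois group of any $2$-extension of $k(t)$ is generated by any choice of one inertia group above each branch point: otherwise these would lie in a subgroup of index~$2$.

In the algebraic case, induction shows that $X_q^n$ is spanned by those of $\xi_1,\ldots,\xi_n$ which lie at~$q$. In particular the inertia groups above $p_1,\ldots,p_s$ have order~$2$. If $(s,N)=(1,2)$, then $f$ is conjugate to $1/(x^2+x+1)$, and $G$ is infinite and generated by two involutions. So it is pro-dihedral. \emph{We exclude this one morphism from the algebraic case until the end of Subsection \ref{SecArith}.}


\subsection{Self-similarity}

By Proposition \ref{Inertia} (c), an inertia group above $p_1$ contains an involution $\sigma\in G$ which interchanges $t_0$ and~$t_1$. Choose a $k$-automorphism $\lambda$ of the algebraic closure of $k(t)$ with $\lambda(t)=t_0$. It maps the tree of preimages of $t$ onto that of~$t_0$. We label the vertices recursively: if a vertex $v$ has the label~$w$, then $\lambda v$ gets the label $0w$ and $\sigma\lambda v$ gets the label~$1w$. Then $\sigma$ becomes the standard element $\sigma\in W$.

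An element $g$ of $G^1:=G\cap(W\times W)=\Gal(L/k(t_0))$ becomes the pair $(g_0,g_1)$ with $g_0=\lambda^{-1}g\lambda$ and $g_1=\lambda^{-1}\sigma g\sigma\lambda$. Thus $G^1\subset G\times G$, and both projections are surjective. An inertia element above $q\ne p_1$ lies in~$G^1$, and its components are inertia elements above the two preimages of~$q$.

\begin{Lem}\label{Formulas}
For $g=(g_0,g_1)\in G^1$ and $\xi\in X_q$ we have:
\begin{enumerate}
\item[(a)] If $D\iota(\xi)\in X_{\iota q}$, then $\xi(g_1)=D\iota(\xi)(g_0)$.
\item[(b)] If $q\ne p_0$, then $Df(\xi)(g\sigma^\epsilon)=\xi(g_0)+\xi(g_1)$.
\item[(c)] If $q=p_0$ and $\xi=(\eta+\sqrt\eta)\pol(y)$, then $(\eta\pol(h))(g)=\xi(g_0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\wp(Y)=u_\xi(t)$, and put $Y_0:=\lambda Y$ and $Y_1:=\sigma Y_0$. Then $\wp(Y_i)=u_\xi(t_i)$ and $gY_i=Y_i+\xi(g_i)$. As $u_\xi\circ\iota$ has polar part $D\iota(\xi)$, this gives (a). For (b) use $Y_0+Y_1$, which is fixed by~$\sigma$. Part (c) follows from (\ref{Pull}).
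\end{proof}

Put $E_n:=\lambda L_n\cap\sigma\lambda L_n$ and $Q_n:=\Gal(E_n/k(t_0))$. We view $Q_n$ as a quotient of $G_n$ by means of~$\lambda$. By Galois theory $G^1_{n+1}$ is a fiber product of two copies of $G_n$ over~$Q_n$, so that
\begin{equation}\label{Order}
|G_{n+1}|\ =\ 2\,|G_n|^2/|Q_n|.
\end{equation}
The field $E_n$ is stable under~$\sigma$, and $E_n/k(t_0)$ is unramified outside $P\cap\iota P$.


\subsection{Size}

\begin{Prop}\label{QPer}
In the periodic case, $Q_n$ is elementary abelian with character group $X_{p_0}^n$, which has dimension $\lfloor n/\ell\rfloor$. Moreover
$$G^1\ =\ \{(g_0,g_1)\in G\times G\mid \xi(g_0)=\xi(g_1)\text{ for all }\xi\in X_{p_0}\}.$$
\end{Prop}

\begin{proof}
The only possible branch point of $E_n$ is~$p_0$. So $Q_n$ equals its inertia group, which is elementary abelian with characters in $X_{p_0}^n$. Conversely, all these characters are $\iota$-invariant and hence factor through~$Q_n$. By Proposition \ref{Inertia} and induction, the dimension of $X_{p_j}^n$ is the number of $1\le i\le n$ with $i\equiv j\bmod\ell$. In the last formula, Lemma \ref{Formulas} (a) gives the inclusion ``$\subset$'', and (\ref{Order}) gives equality on every finite level.
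\end{proof}

In the algebraic case we define a group $\Delta$, an involution $\tau\in\Aut(\Delta)$ and a homomorphism $\theta\colon W\to\Delta$, all depending only on~$\Phi$.
\begin{itemize}
\item If $s\ge2$, let $\Delta:=\BF_2^2$, let $\tau$ interchange the factors, and let $\theta:=(\sgn_s,\psi)$.
\item If $s=1$, let $\Delta:=W_2$, the dihedral group of order~$8$, and let $\tau$ interchange its generators $\sigma$ and $(\sigma,1)$. With $\varphi:=\sum_{i\ge3}c_i\sgn_{i-1}$ put
$$\theta\bigl((g_0,g_1)\sigma^\epsilon\bigr)\ :=\ \bigl(\sigma^{\varphi(g_0)+c_2\sgn_1(g_1)},\ \sigma^{\varphi(g_1)+c_2\sgn_1(g_0)}\bigr)\,\sigma^\epsilon.$$
Then $\sgn_1\circ\,\theta=\sgn_1$ and $\sgn_2\circ\,\theta=\psi$.
\end{itemize}
In both cases $\theta$ is surjective and factors through $W_N=G_N$.

\begin{Lem}\label{QUpper}
In the algebraic case, for all $n\ge N$ the characters $\sgn_s$ and $\psi$ factor through~$Q_n$, and $|Q_n|\le|\Delta|$.
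\end{Lem}

\begin{proof}
By (\ref{Swap}) the involution $\iota$ interchanges the two characters, which gives the first claim. The field $E_n$ is branched only at $p_s$ and~$p_r$. Its inertia groups have order $2$ at~$p_s$, and by symmetry also at~$p_r$. So $Q_n$ is generated by two elements, and $(\sgn_s,\psi)$ identifies its Frattini quotient with~$\BF_2^2$.

Let $a\in G$ be a non-trivial inertia element above~$p_s$, and let $b\in G$ be an inertia element above $p_r$ with $\psi(b)=1$. Both are involutions, and $Q_n$ is generated by the images of $b$ and of any conjugate of~$a$. Since $\iota p_i\notin P$ for $1\le i<s$, the element $a$ is supported on the subtree at a single vertex of level $s-1$.

Suppose first that $N\ge s+2$. Then we can choose $b$ to be trivial on one half tree. For $\ell\ge2$ this is automatic, because $\iota p_{r-1}\notin P$. For $\ell=1$ the characters $\sgn_{s+1}$ and $\psi$ are independent elements of~$X_{p_r}$. So we can arrange that $\sgn_{s+1}(b)=0$, and then the component of $b$ above $p_s$ is trivial. If $s\ge2$, a conjugate of $a$ is supported on the half where $b$ is trivial. It commutes with~$b$, so $|Q_n|\le4$. If $s=1$, then $aba$ and $b$ are supported on different halves, so $(ab)^4=1$ and $|Q_n|\le8$.

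Suppose now that $N=s+1$. Then $\ell=1$, and $s\ge3$ by Lemma \ref{Small}. One component of $b$ is an inertia element above~$p_s$, so $b$ is trivial on the subtree at some vertex of level~$2$. As $G$ is transitive on each level, a conjugate of $a$ is supported there. Again $|Q_n|\le4$.
\end{proof}

\begin{Prop}\label{QPre}
In the algebraic case, $\theta$ induces an isomorphism $Q_n\cong\Delta$ for all $n\ge N$.
\end{Prop}

\begin{proof}
By Lemma \ref{QUpper} it remains to show that $\theta$ factors through $Q_n$ when $s=1$. Let $p_*$ be the preimage of $p_r$ within the cycle. Then $\varphi\in X_{p_*}$. Also $c_2\ne0$ only if $\ell=1$, in which case $\iota p_*=p_1$.

Consider an inertia element $(g_0,g_1)$ above $q\ne p_1$. If $q\ne p_r$, it follows that both exponents in the definition of $\theta$ vanish. If $q=p_r$, say with $g_0$ above~$p_*$, the second exponent vanishes. Hence the extension $E\subset\lambda L_n$ of $k(t_0)$ cut out by $\theta$ is branched only at $p_1$ and~$p_r$. Its completions there are quadratic, with the characters $\xi_1$ and $D\iota(\xi_1)$.

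The field $\sigma E$ has the same completions. So the Galois group of $E\cdot\sigma E$ is generated by two involutions, and hence dihedral. A dihedral $2$-group has at most one normal subgroup with quotient~$W_2$. Therefore $E=\sigma E\subset E_n$.
\end{proof}

The Hausdorff dimension of $G$ is the limit of $\log_2|G_n|/(2^n-1)$.

\begin{Thm}\label{Hausdorff}
\begin{enumerate}
\item[(a)] In the periodic case $\log_2|G_n|=2^n-1-\sum_{i=0}^{n-1}2^{n-1-i}\lfloor i/\ell\rfloor$, and the Hausdorff dimension of $G$ is $1-1/(2^\ell-1)$.
\item[(b)] In the algebraic case put $\kappa:=2$ if $s\ge2$ and $\kappa:=3$ if $s=1$. Then $\log_2|G_n|=2^n-\kappa\,2^{n-N}+\kappa-1$ for $n\ge N$, and the Hausdorff dimension of $G$ is $1-\kappa\,2^{-N}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Insert Propositions \ref{QPer} and \ref{QPre} into (\ref{Order}) and use induction, starting from $G_0=1$ and $G_N=W_N$, respectively. For the limit in (a) note that $\sum_{i\ge0}2^{-1-i}\lfloor i/\ell\rfloor=\sum_{j\ge1}2^{-j\ell}$.
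\end{proof}


\subsection{Conjugacy}
\label{SecConj}

For $\ell\ge1$ let $G(\ell)\subset W$ be the closed subgroup generated by the involutions
$$a_1:=\sigma,\qquad a_{i+1}:=\begin{cases}(a_i,1)&\text{if }\ell\nmid i,\\ (a_i,a_i)&\text{if }\ell\mid i.\end{cases}$$

\begin{Thm}\label{ConjPer}
In the periodic case $G^\geom$ is conjugate to $G(\ell)$ under~$W$.
\end{Thm}

\begin{proof}
We show that $G=G(\ell)$ in our labeling. First we claim that $a_i\in G$, and that $X_{p_j}$ vanishes on $a_i$ unless $j\equiv i\bmod\ell$. For $i=1$ this follows from Lemma \ref{Formulas} (b). Assume it for~$i$.

If $\ell\nmid i$, then $X_{p_0}$ vanishes on~$a_i$, so $(a_i,1)\in G$ by Proposition \ref{QPer}. By Lemma \ref{Formulas} (b) and (c), the value of any element of $X_{p_j}$ on $(a_i,1)$ is the value of an element of $X_{p_{j-1}}$ on~$a_i$. If $\ell\mid i$, then $(a_i,a_i)\in G$, and $X_{p_j}$ vanishes on it for $j\not\equiv1$ by Lemma \ref{Formulas} (b). The claim follows.

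Since $G$ is a pro-$2$-group, it remains to see that any character $\omega\colon G_n\to\BF_2$ which vanishes on all $a_i$ is zero. We use induction on~$n$. By Proposition \ref{Inertia} (d) and the claim, we may assume that $\omega\in X_{p_j}^n$ with $1\le j\le\ell$. Let $\xi\in X_{p_{j-1}}^{n-1}$ be the character related to $\omega$ as in Lemma \ref{Formulas} (b) or (c). Then $\xi(a_i)=\omega(a_{i+1})=0$ for $i\equiv j-1$, and $\xi$ vanishes on the other $a_i$ by the claim. So $\xi=0$ by induction, and $\omega\in\{0,\sgn_1\}$. As $\omega(\sigma)=0$, we conclude that $\omega=0$.
\end{proof}

The \emph{sections} of $g=(g_0,g_1)\sigma^\epsilon$ are $g$ itself and, recursively, the sections of $g_0$ and~$g_1$. In the algebraic case put
$$G(\Phi)\ :=\ \bigl\{g\in W\bigm|\theta(g_1')=\tau\theta(g_0')\text{ for every section }(g_0',g_1')\sigma^\epsilon\text{ of }g\bigr\}.$$

\begin{Thm}\label{ConjPre}
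In the algebraic case $G^\geom$ is conjugate to $G(\Phi)$ under~$W$. Conversely, its conjugacy class determines~$\Phi$.
\end{Thm}

\begin{proof}
By Proposition \ref{QPre} and the symmetry under~$\sigma$, there is an automorphism $\tau'$ of $\Delta$ with $\tau'^2=1$ such that for all $n\ge N$
\begin{equation}\label{Fiber}
G^1_{n+1}\ =\ \{(g_0,g_1)\in G_n\times G_n\mid\theta(g_1)=\tau'\theta(g_0)\}.
\end{equation}
By Lemma \ref{Formulas} (a) and (\ref{Swap}), it interchanges the characters $\sgn_s$ and~$\psi$. For $s\ge2$ this means that $\tau'=\tau$.

For $s=1$ it means that $\tau'$ is not inner. The group $\Aut(W_2)$ contains exactly two non-inner involutions, and they are conjugate under an inner automorphism. So we can choose $u\in G$ such that conjugation by $\theta(u)$ transforms $\tau'$ into~$\tau$. Define $w\in W$ by the recursion $w=(wu,wu)$. Then $w$ commutes with~$\sigma$, and $\theta(w)$ is central. Hence $wGw^{-1}$ contains $\sigma$ and satisfies (\ref{Fiber}) with $\tau$ in place of~$\tau'$. We replace $G$ by this conjugate.

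Now $G\subset G(\Phi)$, because all sections of elements of $G$ lie in~$G$. Conversely, every element of $G(\Phi)$ restricts to an element of $G_n$. This is clear for $n=N$ and follows for larger $n$ by induction from (\ref{Fiber}). Thus $G=G(\Phi)$.

Finally, signs are invariant under conjugation, and $\sum c_i\sgn_{i+1}=0$ is the first linear relation between them on~$G$.
\end{proof}

The last argument applies to the excluded morphism as well. So $\Phi$ is a complete invariant whenever $\mu$ is non-zero and algebraic.


\subsection{Arithmetic monodromy groups}
\label{SecArith}

Let $k$ again be arbitrary of characteristic~$2$, and let $k_\infty$ be the algebraic closure of $k$ in~$L$. Then $G^\arith/G^\geom\cong\Gal(k_\infty/k)$. In the periodic case define $\nu\in k^\times$ by $Df^{\ell-1}(\pol(h))=\nu\pol(y)$. By Proposition \ref{Inertia} we have
\begin{equation}\label{Torsion}
X_{p_0}\ =\ \bigcup_{j\ge0}\Ker(B^j)\cdot\pol(y),\qquad\text{where}\quad B(a):=a/\nu+\sqrt{a/\nu}.
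\end{equation}
The other groups $X_{p_j}$ correspond to this one under the $k$-linear isomorphisms $Df^{\ell-j}$.

\begin{Thm}\label{Arith}
\begin{enumerate}
\item[(a)] In the periodic case $k_\infty$ is generated over $k$ by the roots of all iterates of the Carlitz polynomial $x^2+\nu^{-1}x$. In particular $G^\arith/G^\geom$ embeds into $\BF_2[[z]]^\times$.
\item[(b)] In the algebraic case $[G^\arith:G^\geom]\le2$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $k$ is perfect. Let $E_n^\arith$ be the intersection of the splitting fields of $f^n(x)=t_0$ and $f^n(x)=t_1$ over $k(t_0)$. As in (\ref{Order}) we have
\begin{equation}\label{OrderArith}
|G^\arith_{n+1}|\ =\ 2\,|G^\arith_n|^2\big/[E_n^\arith:k(t_0)].
\end{equation}

(a) The action of $\Gal(\bar k/k)$ on the characters of $G^\geom$ is its natural action on tangent vectors, and it factors through $G^\arith/G^\geom$. So $k_\infty$ contains the field $k'$ generated by all $\Ker(B^j)$.

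For the converse assume that $k=k'$, and by induction that $G_n^\arith=G_n^\geom$. Then each $a\pol(y)\in X_{p_0}^n$ comes from a function $ay+c$ with $c\in k$ which is admissible of level $n$ over~$k$. The involution $\iota$ changes this function by the constant~$a$. But $a=B(a')=\wp(\sqrt{a'/\nu})$ for some $a'\in k$, so the character does not change. Thus $[E_n^\arith:k(t_0)]\ge|Q_n|$, and (\ref{OrderArith}) gives $G_{n+1}^\arith=G_{n+1}^\geom$. This proves that $k_\infty=k'$.

To identify $k'$ we use the duality between an additive polynomial and its adjoint; compare \cite[\S\S1.7, 4.14]{Go}. With $A(x):=(x^2+x)/\nu$ we have $aA(x)\equiv B(a)x\bmod\wp(\bar k[x])$. Hence $\Ker(B^j)$ is, Galois equivariantly, the character group of the covering $A^j$, whose Galois group is $\Ker(A^j)$. So these kernels generate the same field. The polynomial $A$ is linearly conjugate to $x^2+\nu^{-1}x$. Letting $z$ act as $A$ makes $\Ker(A^j)$ free of rank one over $\BF_2[z]/(z^j)$, which gives the embedding.

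(b) Over the constant field of $L_{N+1}$, the formula (\ref{OrderArith}) shows that $E_N^\arith$ has degree~$|\Delta|$. So all later $E_n^\arith$ have degree at least $|\Delta|=|Q_n|$, and by induction no further constants appear. Thus $G^\arith/G^\geom$ embeds into the quotient of the normalizer of $G(\Phi)_{N+1}$ in $W_{N+1}$ by $G(\Phi)_{N+1}$.

Each coset has a representative $(1,u)$ and is determined by $\theta(u)$. If $(1,u)$ normalizes the group (\ref{Fiber}), then $\theta(u)$ is central. Conjugating $\sigma$ shows that $\theta(u)$ is also fixed by~$\tau$. There are exactly two such elements in~$\Delta$.
\end{proof}


\subsection{Specializations of infinite index}

The first theorem of this subsection concerns an arbitrary characteristic $p>0$.

\begin{Thm}\label{Fail}
Let $K$ be a global function field and $D\ge1$. Then there is a separable $f\in K(x)$ with infinite postcritical orbit $P$ such that $[G^\arith:G_\alpha]=\infty$ for all $\alpha\in\BP^1(\bar K)\smallsetminus P$ with $[K(\alpha):K]\le D$.
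\end{Thm}

\begin{proof}
Choose a non-constant $\mu\in K$, put $F:=\BF_p(\mu)$, and fix $\ell>D\,[K:F]$. Choose $q_1,\ldots,q_\ell,a,b,c\in F$ such that $\wp(q_1),\ldots,\wp(q_\ell),\wp(a),\wp(c)$ and $b$ are distinct. We read the indices of the $q_i$ modulo~$\ell$.

Let $\epsilon\in F$. By Hermite interpolation there is a polynomial $g(u)$ in $1/(u-b)$ over~$F$, depending affinely on~$\epsilon$, such that $g(u)=q_1+1/u+O(u^{-2})$ at~$\infty$, and such that $f:=g\circ\wp$ satisfies
$$\begin{array}{lll}
f(q_i)=q_{i+1}, & f'(q_i)=1\ \ (1\le i<\ell),\quad & f'(q_\ell)=\mu,\\[3pt]
f(a)=a, & f'(a)=\mu,\\[3pt]
f(c)=a+\epsilon,\quad & f'(c)=0.
\end{array}$$
Then $f$ is separable, and the $q_i$ form a cycle with multiplier~$\mu$. This cycle lies in~$P$, because $\infty$ is critical. For the $\mu$-adic absolute value we have $|f(x)-a|=|\mu|\cdot|x-a|$ on a disc around $a$ which is the same for all $|\epsilon|\le1$. We fix $\epsilon\ne0$ so small that $a+\epsilon$ lies in this disc. Then the critical point $c$ has an infinite orbit.

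Let $h_1:=g_*(u)$ be the trace of the coordinate function. For each root $u$ of $g(u)=t$, the roots of $\wp(x)=u$ lie in~$L_1$. Summing one such root for each $u$ shows that $h_1$ is admissible. By Lemma \ref{Trace}, each $h_n:=f_*^{n-1}h_1$ is admissible, with a simple pole at $q_n$ and no other pole, and $h_{\ell+1}-\mu h_1$ is constant. Since $p$ divides $\deg f$, the trace $f_*$ kills constants. Hence $h_{n+\ell}=\mu h_n$ for $n\ge2$, and the $\BF_p$-span of these functions is
$$M\ =\ \BF_p[\mu]\,h_2\oplus\cdots\oplus\BF_p[\mu]\,h_{\ell+1}.$$
Evaluation at $\alpha$ is an $\BF_p[\mu]$-linear map $M\to K(\alpha)$. Its source has rank~$\ell$, and its target has dimension less than $\ell$ over~$F$. So its kernel is non-zero, hence infinite, and Lemma \ref{Index} applies.
\end{proof}

From now on $K$ is a global field of characteristic~$2$, and $f$ is a separable quadratic morphism over $K$ whose critical point is $K$-rational. Degrees of places and divisors are taken over~$\BF_2$. In the case (c) we abbreviate $u_i:=h_{s+1+i}$ for $1\le i\le\ell$. By Proposition \ref{Signs} these functions have distinct poles, and the $h_n$ with $n>s+1$ are the functions $\mu^ju_i$.

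\begin{Thm}\label{FailQuad}
In the case (c), suppose that $\mu$ is transcendental and $[K:\BF_2(\mu)]<2\ell$. Then $G^\geom=W$, but $[W:G_\alpha]=\infty$ for all $\alpha\in\BP^1(K)\smallsetminus P$.
\end{Thm}

\begin{proof}
The first assertion is Theorem \ref{Full}. The pole divisor $(\mu)_\infty$ has degree $e:=[K:\BF_2(\mu)]$. Let $Z_0$ be the sum of the pole divisors of the $u_i(\alpha)$, and put $Z_m:=Z_0+m\,(\mu)_\infty$.

The functions $\mu^ju_i$ with $0\le j<2m$ span an $\BF_2$-space of dimension $2\ell m$, and their values at $\alpha$ lie in the Riemann--Roch space $\mathcal L(2Z_m)$. The map $\wp\colon\mathcal L(Z_m)\to\mathcal L(2Z_m)$ has kernel~$\BF_2$, so by Riemann--Roch its cokernel has dimension $em+O(1)$. Hence the functions in our space whose value at $\alpha$ lies in $\wp(K)$ form a subspace of dimension at least $(2\ell-e)m-O(1)$. Now let $m\to\infty$ and apply Lemma \ref{Index}.
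\end{proof}


\subsection{Specializations with full image}

We identify $\BP^1$ with the $y$-line, so that $p_0=\infty$. A place $v$ of $K$ is \emph{good} if $h\in\PGL_2(\mathcal O_v)$. Almost all places are good, and $f$ has good reduction at them.

If $v$ is good and $\beta$ is not congruent to any point of~$P$, then the tower of preimages of $\beta$ is unramified at~$v$. Indeed, each step is an equation $\wp(Y)=h(\beta')$ with $\beta'\not\equiv p_1$, so its right hand side is integral. This is the principle of \cite{AHM}.

\begin{Lem}\label{HilbSmall}
In the periodic case, and in the case (c) with $\mu$ algebraic, we have $G_\alpha=G^\arith$ for infinitely many $\alpha\in\BP^1(K)$.
\end{Lem}

\begin{proof}
Fix $\beta\in\BP^1(K)\smallsetminus P$ and a coordinate $z$ which is finite on $P\cup\{\beta\}$. Identify tangent vectors with scalars by means of $\partial/\partial z$. Then each $X_q$ lies in~$k_\infty$.

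There is a finite set $S$ of places outside which the following hold: the tower above $\beta$ is unramified, the points of $P\cup\{\beta\}$ are integral and pairwise incongruent, and all non-zero elements of all $X_q$ are units. The last condition is clear in the case (c), where the $X_q$ are finite. In the periodic case it follows from (\ref{Torsion}) by induction, since $(a/\nu)(a/\nu+1)=B(a)^2$. As $k_\infty$ lies in the tower above~$\beta$, it is also unramified outside~$S$.

Choose distinct places $v_q\notin S$ for $q\in P$, and any $\alpha\notin P$ with $v_q(z(\alpha)-z(q))=1$ for all~$q$. Since $G_\alpha$ surjects onto $\Gal(k_\infty/K)$, it suffices to show that no non-zero character $G^\geom\to\BF_2$ vanishes on $G_\alpha\cap G^\geom$. By Proposition \ref{Inertia} (d), such a character has the form $[w+c]$, with $c\in k_\infty$ and
$$w\ =\ \sum_{q\in P}\frac{a_q}{z-z(q)},\qquad a_q\in X_q\text{ not all zero}.$$
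Take $q$ with $a_q\ne0$ and a place of $k_\infty$ above~$v_q$. There both $[w(\beta)+c]$ and $[w(\beta)]$ are unramified, hence so is~$[c]$. But $w(\alpha)$ has valuation~$-1$. So $[w(\alpha)+c]$ is ramified, and therefore non-zero.
\end{proof}

In the remaining cases $G^\arith=W$, and we must make the $h_n(\alpha)$ linearly independent modulo $\wp(K)$. The next proof is in the spirit of Oesterl\'e's compactness theorem for wound unipotent groups \cite{Oe}.

\begin{Lem}\label{HilbTrans}
In the case (c), suppose that $\mu$ is transcendental and not a square in~$K$, and that $[K:\BF_2(\mu)]\ge2\ell$. Then $G_\alpha=W$ for infinitely many $\alpha\in K$.
\end{Lem}

\begin{proof}
The field $K$ is separable over $F:=\BF_2(\mu)$, so $\delta:=d/d\mu$ extends to~$K$. We first find $\alpha_0\in K\smallsetminus P$ such that the $2\ell$ elements $u_i(\alpha_0)$ and $\delta(u_i(\alpha_0))$ are linearly independent over~$F$.

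These elements are the values at $(\alpha_0,\delta\alpha_0)$ of the functions $u_i(X)$ and $u_i^\delta(X)+u_i'(X)Y$, where $u_i^\delta$ is the derivative with respect to the coefficients. Call these functions $\phi_1,\ldots,\phi_{2\ell}$. They are linearly independent over~$\bar K$, because the $u_i$ have distinct simple poles and the $u_i'$ have distinct double poles. Choose distinct $F$-embeddings $\gamma_1,\ldots,\gamma_{2\ell}\colon K\to\bar K$. Choosing the columns one after another shows that $\det\bigl(\phi_i^{\gamma_j}(X_j,Y_j)\bigr)_{i,j}$ is a non-zero rational function.

On the other hand, the points $(\gamma_j\alpha,\gamma_j\delta\alpha)_j$ for $\alpha\in K$ are Zariski dense in $\bar K^{4\ell}$. Indeed, for $\alpha=a^2+\mu b^2$ we have $\delta\alpha=b^2$, and the points $(\gamma_ja,\gamma_jb)_j$ with $a,b\in K$ are dense because $F$ is infinite. So $\alpha_0$ exists.

Let $K_\infty:=K\otimes_F\BF_2((1/\mu))$, normed by the maximum $\|\cdot\|$ of the absolute values above~$\infty$. On this space $\delta$ is bounded. By the choice of $\alpha_0$ there are a neighborhood $U\subset K_\infty$ of $\alpha_0$ and constants $c,C>0$ such that, for every $\alpha\in U\cap K$ and every
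$$w\ =\ \sum_{n\le s+1}\epsilon_nh_n+\sum_{i=1}^\ell R_iu_i\qquad(\epsilon_n\in\BF_2,\ R_i\in\BF_2[\mu]),$$
we have
$$\|w(\alpha)\|\le C\rho\quad\text{and}\quad\|\delta(w(\alpha))\|\ge c\rho-C,\qquad\text{where }\rho:=\max(1,\|R_1\|,\ldots,\|R_\ell\|).$$
Suppose that $w(\alpha)=Y^2+Y$ with $Y\in K$. Then $\|Y\|=O(\rho^{1/2})$ and $\delta(w(\alpha))=\delta Y$. So $\rho$ is bounded independently of $\alpha$ and~$w$, and only finitely many $w\ne0$ remain to be considered.

Each of these has a simple pole at a rational point. At any place~$v$, it therefore has odd negative valuation on a non-empty open subset of~$K_v$. Use a different place $v\nmid\infty$ for each~$w$. Weak approximation then gives infinitely many $\alpha\in U\cap K$ with $w(\alpha)\notin\wp(K)$ for all $w\ne0$.
\end{proof}

We now turn to the case (a). Call a good place $v$ \emph{$n$-primitive} for $\alpha$ if $\alpha$ meets $p_n$ at $v$ with odd multiplicity, and $\alpha\not\equiv p_j$ for all $1\le j<n$.

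\begin{Lem}\label{Primitive}
If $\alpha\notin P$ has an $n$-primitive place for every $n\ge1$, then $G_\alpha=W$.
\end{Lem}

\begin{proof}
Let $v$ be $n$-primitive. Then $p_j\not\equiv p_0$ for $1\le j<n$, since otherwise $p_{n-j}\equiv p_n\equiv\alpha$. The formula
$$f_*\Bigl(\frac a{y+b}+c\Bigr)\ =\ \frac a{h+b^2+b}$$
shows by induction that $h_1,\ldots,h_n\in\PGL_2(\mathcal O_v)$. So $h_j(\alpha)$ is integral for $j<n$, while $h_n(\alpha)$ has a pole of odd order. Hence $[h_n(\alpha)]$ is not in the span of its predecessors.
\end{proof}

Let $H(a)$ denote the degree of the pole divisor of $a\in K$. The next proof combines Osgood's use of Riccati equations \cite{Os} with the estimate for non-primitive divisors from \cite{GNT}.

\begin{Lem}\label{Riccati}
In the case (a) there is a constant $C$ with the following property. If $\alpha\in K\smallsetminus P$ is not periodic and has a $3$-primitive place, then it has an $n$-primitive place for all $n>3$ with $2^{n/2}>C\,(H(\alpha)+1)$.
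\end{Lem}

\begin{proof}
Fix a non-zero derivation $\delta$ of $K$ and put $H_0:=H(\alpha)+1$. Implied constants depend only on $K$, $f$ and~$\delta$. We write $c_v$ for varying non-negative numbers with $\sum_vc_v\deg v=O(H_0)$. As the characteristic is~$2$, every $a\in K^\times$ satisfies
\begin{equation}\label{Deriv}
v(\delta a)\ \ge\ 2\lfloor v(a)/2\rfloor-c_v.
\end{equation}

Let $A\in K[X]$ be the monic separable polynomial of degree $8$ whose roots form $f^{-3}(\alpha)$. The Euclidean algorithm gives polynomials $U,V,V_1,R$ with
$$UA'=1+V_1A,\qquad UA^\delta=R+VA,\qquad\deg R\le7.$$
They have bounded degrees, and their coefficients have height $O(H_0)$. Differentiating $A(\beta)=0$ shows that $R(\beta)=\delta\beta$ for each root~$\beta$.

We claim that $\deg R\ge3$. Let $v$ be a $3$-primitive place, with multiplicity~$m$. For this claim we may rescale $\delta$ to be the derivative with respect to a uniformizer at~$v$. The four points of $f^{-2}(\alpha)$ are unramified and pairwise incongruent, and exactly one of them, say~$\alpha'$, is congruent to~$p_1$. It satisfies $v(h(\alpha'))=-m$. The other three give six integral, unramified, pairwise incongruent roots~$\beta$, and for these $\delta\beta$ is integral. If $\deg R\le2$, interpolation shows that $R$ has integral coefficients. But a root of $\beta^2+\beta=h(\alpha')$ has $v(\beta)=-m/2$ and $v(\delta\beta)=-m-1$, whereas $v(R(\beta))\ge-m$. This contradiction proves the claim.

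Now put $x:=p_{n-3}$, and let $d$ be the total degree of the places where $A(x)$ has a zero of odd order. We show that
\begin{equation}\label{Odd}
d\ \ge\ H(x)-O(H_0).
\end{equation}
If $\delta x=R(x)$, comparing heights gives $3H(x)\le2H(x)+O(H_0)$, and (\ref{Odd}) is trivial. Otherwise consider the non-zero element
$$b\ :=\ \delta x+R(x)\ =\ U(x)\,\delta(A(x))+\bigl(V(x)+V_1(x)\,\delta x\bigr)A(x).$$
The first expression shows that $H(b)\le7H(x)+O(H_0)$. At a zero $v$ of $A(x)$ we have $v(x)\ge-c_v$, so the second expression and (\ref{Deriv}) give $v(b)\ge2\lfloor v(A(x))/2\rfloor-c_v$. Summing over these zeros yields $H(b)\ge8H(x)-d-O(H_0)$. This proves (\ref{Odd}).

Discard the places which are not good or where $\alpha\equiv p_3$; they have total degree $O(H_0)$. At the others, the order of vanishing of $A(x)$ is the multiplicity with which $\alpha$ meets~$p_n$. Suppose that $\alpha\equiv p_n\equiv p_j$ with $1\le j<n$. Then either $j\le n/2$, or $\alpha\equiv f^{n-j}(\alpha)$ with $n-j\le n/2$. Since $\alpha$ is neither periodic nor in~$P$, the places with such a congruence have total degree $O(2^{n/2}H_0)$.

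Finally, by the Northcott property the point $p_0$ has canonical height $\hat h>0$, and $H(x)=2^{n-3}\hat h+O(1)$. So for $C$ large, (\ref{Odd}) leaves an $n$-primitive place.
\end{proof}

\begin{Lem}\label{HilbInf}
In the case (a) we have $G_\alpha=W$ for infinitely many $\alpha\in K$.
\end{Lem}

\begin{proof}
Fix a place $v_0$ and let $m$ be large. The places where two of $p_0,\ldots,p_m$ are congruent have total degree $O(m2^m)$. So we can choose distinct good places $v_1,\ldots,v_m\ne v_0$ of degree $O(m)$ at which these points are pairwise incongruent.

By Riemann--Roch there are at least $2^m$ elements $\alpha\in K$, with poles only at $v_0$ and with $H(\alpha)=O(m^2)$, such that $v_n(\alpha-p_n)=1$ for all $1\le n\le m$. Only $O(\log m)$ of them are periodic or lie in~$P$. For each of the others, $v_n$ is $n$-primitive for $n\le m$, and Lemma \ref{Riccati} provides $n$-primitive places for all $n>m$. Now apply Lemma \ref{Primitive} and let $m\to\infty$.
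\end{proof}

Lemmas \ref{HilbSmall}, \ref{HilbTrans} and \ref{HilbInf} together give the converse to Theorem \ref{FailQuad}:

\begin{Thm}\label{Hilbert}
Let $f$ be a separable quadratic morphism with rational critical point over a global field $K$ of characteristic~$2$. If $P$ is finite and $\mu$ is transcendental, assume that $[K:\BF_2(\mu)]\ge2\ell$ and that $\mu$ is not a square in~$K$. Then $G_\alpha=G^\arith$ for infinitely many $\alpha\in\BP^1(K)$.
\end{Thm}

We do not know whether the assumption that $\mu$ is not a square can be dropped.

\begin{Ex}
For $\mu\ne0$ the morphism
$$f(x)\ :=\ \frac1{1+\mu(x^2+x)}$$
has the critical orbit $\infty\mapsto0\mapsto1\mapsto1$, and the fixed point $1$ has multiplier~$\mu$. If $\mu$ has degree $m\ge2$ over~$\BF_2$, then $G^\geom$ has Hausdorff dimension $1-3\cdot2^{-m-1}$. So a single combinatorial type of postcritical orbit gives infinitely many non-conjugate groups, in contrast to \cite{Pi1} and \cite{Pi2}.

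Now let $\mu$ be transcendental, so that $G^\geom=W$. One computes that $h_n(t)=\mu^{n-2}\,t/(1+t)$ for $n\ge2$. For $\alpha\in\BP^1(\BF_2(\mu))\smallsetminus\{0,1\}$ write $\alpha/(1+\alpha)=a/b$ with $a,b\in\BF_2[\mu]$. Every $g\in\BF_2[\mu]$ then yields a relation
$$b\,g\,(ag+1)\cdot\frac\alpha{1+\alpha}\ =\ (ag)^2+ag$$
between the signs on~$G_\alpha$, so $G_\alpha$ has infinite index.

Over $\BF_4(\mu)$, on the other hand, infinitely many $\alpha$ have $G_\alpha=W$, and each of these towers is ramified at only finitely many places. Thus the theorem that postcritically finite maps have arboreal images of infinite index in $\Aut(T)$, see \cite[Thm.~3.1]{Jo}, does not extend to characteristic~$2$.
\end{Ex}


\end{document}
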